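\documentclass{amsart}
\usepackage{amsmath, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Eigenfunction Restriction in Codimension Two]{Eigenfunction Restriction in Codimension Two on Manifolds Without Conjugate Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that on a compact three-manifold without conjugate points, the $L^2$ norm of a normalized eigenfunction of frequency $\lambda$ over any smooth curve is $o(\lambda^{1/2})$. The general bound of Burq, G\'erard, and Tzvetkov and of Hu is $O(\lambda^{1/2}\sqrt{\log\lambda})$, and the improvements past $\lambda^{1/2}$ in \cite{CS,Blair,Zhang} concern geodesics in constant curvature. In higher dimensions we gain a half power of log, and so obtain $O(\lambda^{1/2})$, for all codimension $2$ submanifolds of nonpositively curved locally symmetric spaces, and for those of finite type in any manifold without conjugate points.
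\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

Throughout, $(M,g)$ is a closed Riemannian manifold of dimension $n\geq3$, and $e_j$ are $L^2$-normalized eigenfunctions of its Laplacian,
\[
 -\Delta_g e_j=\lambda_j^2e_j .
\]
We study how much of $e_j$ can be carried by a smooth compact submanifold $\Sigma$ of codimension $2$, which may have boundary.

Burq, G\'erard, and Tzvetkov \cite{BGT} and Hu \cite{Hu} proved $L^p$ restriction bounds in every codimension. All of them are pure powers of $\lambda_j$ except the $L^2$ bound in codimension $2$, which reads
\begin{equation}\label{BGT bound}
 \|e_j\|_{L^2(\Sigma)}=O\big(\lambda_j^{1/2}\sqrt{\log\lambda_j}\big).
\end{equation}
Two questions about this endpoint have been pursued since. The first is when the logarithm can be dropped. Chen and Sogge \cite{CS} dropped it for geodesics in three-manifolds. Wang and Zhang \cite{WZ1} did so for totally geodesic $\Sigma$ and for curves of finite type in three-manifolds. They have recently returned to the sharpness of \eqref{BGT bound}, with examples on products with a $2$-sphere \cite{WZ2}.

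The second question is whether the global geometry of $M$ can push the bound below $\lambda_j^{1/2}$. In nonpositive curvature, Chen \cite{Chen} improved the $L^p(\Sigma)$ bounds for $p>2$. At $p=2$, Chen and Sogge \cite{CS} obtained $o(\lambda_j^{1/2})$ for geodesics in three-manifolds of constant nonpositive curvature. Blair \cite{Blair} made the gain logarithmic in the hyperbolic case, and Zhang sharpened it as follows.

\begin{theorem}[\cite{Zhang}]
If $M$ is a compact hyperbolic three-manifold and $\Sigma$ is a geodesic segment, then $\|e_j\|_{L^2(\Sigma)}=O(\lambda_j^{1/2}/\sqrt{\log\lambda_j})$.
\end{theorem}

\noindent These arguments rest on explicit formulas for the distance between points of two geodesics. For related recent work on concentration in tubes, see \cite{Blair2}.

\subsection{Statement of Results}

Our first theorem answers both questions in dimension three, with no condition on the curve and none on the sign of the curvature.

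\begin{theorem}\label{main 1}
Let $M$ be a closed three-manifold without conjugate points, and let $\Sigma$ be any smooth compact curve in $M$. Then
\[
 \|e_j\|_{L^2(\Sigma)}=o(\lambda_j^{1/2}).
\]
\end{theorem}

It comes from a quantitative estimate which also applies in higher dimensions. To state it, we need the best constant for spectral bands of unit width,
\[
 \cN(\lambda)=\lambda+\sup_{\lambda/2\leq\mu\leq2\lambda}\big\|\mathbf 1_{[\mu,\mu+1]}(\sqrt{-\Delta_g})\big\|^2_{L^2(M)\to L^2(\Sigma)} .
\]
The bound \eqref{BGT bound} is proved in \cite{BGT,Hu} in the form $\cN(\lambda)=O(\lambda\log\lambda)$.

\begin{definition}
We say $\Sigma$ has \emph{finite type} if no geodesic is tangent to it to infinite order.
\end{definition}

\begin{theorem}\label{main 2}
Let $M$ have no conjugate points and let $\Sigma$ have codimension $2$. Suppose that at least one of the following holds.
\begin{enumerate}
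 \item $n=3$.
 \item $M$ is locally symmetric with nonpositive curvature.
 \item $\Sigma$ has finite type.
\end{enumerate}
Then, for large $\lambda_j$,
\begin{equation}\label{main bound}
 \|e_j\|^2_{L^2(\Sigma)}\lesssim\frac{\cN(\lambda_j)+\lambda_jW(\log\lambda_j)}{\log\lambda_j},
\end{equation}
where $W(T)=\sqrt T$. We may take $W(T)=\log T$ if $M$ has nonpositive curvature, and $W=1$ if $M$ has negative curvature or $\Sigma$ has finite type. In all cases, $\|e_j\|_{L^2(\Sigma)}=O(\lambda_j^{1/2})$.
\end{theorem}

\begin{remark}\label{clusters}
Both theorems hold for all normalized functions with spectrum in $[\lambda,\lambda+1/\log\lambda]$. See Section \ref{REDUCTION}.
\end{remark}

The proofs in \cite{CS,WZ1} show that $\cN(\lambda)=O(\lambda)$ when $\Sigma$ is totally geodesic, and when $n=3$ and $\Sigma$ has nowhere vanishing geodesic curvature. This gives the following.

\begin{corollary}
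We have $\|e_j\|_{L^2(\Sigma)}=O(\lambda_j^{1/2}/\sqrt{\log\lambda_j})$ in each of these cases.
\begin{enumerate}
 \item $M$ is a three-manifold without conjugate points and $\Sigma$ has nowhere vanishing geodesic curvature.
 \item $M$ is a negatively curved three-manifold and $\Sigma$ is a geodesic segment.
 \item $M$ is negatively curved and locally symmetric, and $\Sigma$ is totally geodesic.
\end{enumerate}
\end{corollary}

In Section \ref{REDUCTION} we pass to an estimate for the Schr\"odinger flow over a time $c\log\lambda$, and we separate the rays which cross $\Sigma$ from those which are nearly tangent to it. Section \ref{KERNELS} contains one kernel bound for each kind of ray, and Section \ref{GEOMETRY} the geometry needed to use them. The proofs are completed in Section \ref{CONCLUSION}.

The main point is the treatment of crossing rays. A wave emitted by $\Sigma$ is spread out in phase space along a Jacobi field which vanishes at the point of emission. We may therefore discard the rays which have another crossing whose Jacobi field pairs nontrivially with the first. Without conjugate points, at most $n$ such fields can pair trivially with one another, so each remaining ray meets $\Sigma$ in a bounded number of unit time intervals. The idea of discarding a thin set of returning rays is used by Canzani and Galkowski \cite{CG} for eigenfunction averages, and propagation to logarithmic times goes back to B\'erard \cite{Berard}.

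\subsection{Examples and Limitations}
\

\noindent\textbf{The Sphere.} On $S^3$, a zonal harmonic with its pole on $\Sigma$ has size $\lambda$ on an arc of length $1/\lambda$. So Theorem \ref{main 1} can fail for every curve when there are conjugate points.

\medskip
\noindent\textbf{A Circle and Its Axis.} In hyperbolic three-space, the distance from a point of a circle to a point of its axis does not depend on the first point. If $\Sigma$ has two lifts containing such arcs, the corresponding term of the wave kernel does not oscillate usefully. For general curves, then, stationary phase cannot be applied term by term.

\medskip
\noindent\textbf{Scope of the Method.} A unit band is a union of about $\log\lambda$ windows as in Remark \ref{clusters}. Hence the term $\cN(\lambda)/\log\lambda$ in \eqref{main bound} cannot be lowered for all such windows. We do not treat the case in which $n\geq4$, $M$ is not locally symmetric, and $\Sigma$ is not of finite type. The only ingredient missing there is Lemma \ref{coloring}.

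\section{Reduction to a Space-Time Estimate}\label{REDUCTION}

Set
\[
 h=1/\lambda,\qquad U(t)=e^{ith\Delta_g/2},\qquad T=\lfloor c\log\lambda\rfloor,
\]
and let $\Phi_t$ be the Hamiltonian flow of $|\xi|^2/2$. We call an error \emph{negligible} if it is $O(h^N)$ for a fixed $N$, which is large enough in terms of $n$ to absorb all of our sums. Only finitely many derivatives and terms of expansions are ever used. The constant $c>0$ is chosen last, so each factor $e^{CT}$ may be taken smaller than any prescribed power of $1/h$.

By a partition of unity, we work in Fermi coordinates $x=(x',x'')\in\R^{n-2}\times\R^2$ in which a slight extension of $\Sigma$ is $\{x''=0\}$. Put
\[
 \gamma u(x')=b(x')u(x',0),
\]
where $b$ is a smooth cutoff. We will show that
\begin{equation}\label{space time}
 \int_0^T\|\gamma U(t)u\|^2\,dt\lesssim\big(\cN(\lambda)+\lambda W(T)\big)\|u\|^2
\end{equation}
whenever $u$ has spectrum in $[\lambda-1,\lambda+1]$. For $u=e_j$ the integrand is constant, and \eqref{main bound} follows. On the window $[\lambda,\lambda+1/\log\lambda]$ the operator $T^{-1}\int_0^Te^{it/2h}U(t)\,dt$ has a bounded inverse, so Remark \ref{clusters} follows from \eqref{space time} by the Cauchy--Schwarz inequality.

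For unit times the estimate restates the definition of $\cN=\cN(\lambda)$. Let $\beta=\beta(h\sqrt{-\Delta_g})$, where $\beta\in C_0^\infty((3/4,3/2))$ equals $1$ near $1$. Then
\begin{equation}\label{local}
 \int_I\|\gamma U(t)\beta v\|^2\,dt\lesssim\cN\|v\|^2\qquad\text{for }|I|\leq1 .
\end{equation}
Indeed, take a Schwartz function $\eta\geq1$ on $I$ with compactly supported Fourier transform. At each frequency, the Fourier transform in $t$ of $\eta(t)U(t)\beta v$ has spectrum in an interval of bounded length. Plancherel's theorem gives \eqref{local}.

Let $\theta=h^{1/10}$, and let $\chi\in C_0^\infty(\R)$ equal $1$ on $[-1,1]$. With $|\xi'|$ the norm on $T^*\Sigma$, and $\tilde b$ a cutoff equal to $1$ near $\supp b$, set
\[
 \gamma_0=\Op\Big(\tilde b(x')\,\chi\Big(\frac{1-|\xi'|^2}{\theta^2}\Big)\Big)\gamma,\qquad \gamma_1=\gamma-\gamma_0 .
\]
Here $\Op$ is semiclassical quantization. Both operators satisfy \eqref{local}. The bound \eqref{space time} is a consequence of the next two propositions, in which $u$ is as in \eqref{space time}.

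\begin{proposition}\label{crossing}
If $M$ has no conjugate points, then
\[
 \int_0^T\|\gamma_1U(t)u\|^2\,dt\lesssim\cN\|u\|^2 .
\]
If $\Sigma$ has finite type, this also holds with $\gamma$ in place of $\gamma_1$.
\end{proposition}

\begin{proposition}\label{tangent}
In cases {\rm(1)} and {\rm(2)} of Theorem \ref{main 2}, with $W$ determined by the curvature of $M$,
\[
 \int_0^T\|\gamma_0U(t)u\|^2\,dt\lesssim\big(\cN+\lambda W(T)\big)\|u\|^2 .
\]
\end{proposition}

We use the classes $S_\delta$, $\delta<1/2$, of compactly supported symbols satisfying $|\partial^\alpha a|\lesssim h^{-\delta|\alpha|}$. The following facts are standard (see \cite{Zworski}, and \cite{DG} for logarithmic times on manifolds). They hold up to negligible errors.
\begin{itemize}
 \item[(A)] For $|t|\leq T$ we have $U(t)\Op(a)U(-t)=\Op(a_t)$, where $a_t$ is supported in $\Phi_t(\supp a)$ and $|\partial^\alpha a_t|\lesssim(e^{CT}h^{-\delta})^{|\alpha|}$.
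 \item[(B)] If polynomially many symbols $a_\nu$ are bounded in $S_\delta$ and their supports have bounded overlap, then
 \[
 \sum_\nu\|\Op(a_\nu)v\|^2\lesssim\|v\|^2,\qquad\Big\|\sum_\nu\Op(a_\nu)v_\nu\Big\|^2\lesssim\sum_\nu\|v_\nu\|^2 .
 \]
 \item[(C)] The range of $\gamma\Op(a)$ is microlocalized to the set of $(x',\xi')$ such that $x'\in\supp b$ and $(x',0,\xi',\xi'')\in\supp a$ for some $\xi''$.
\end{itemize}

Both propositions are proved one ball at a time. Given a radius $\varrho$, choose points $\rho_\nu\in S^*M$ such that the balls $B(\rho_\nu,\varrho/2)$ cover $S^*M$ with bounded overlap. Choose symbols $a_\nu$ supported in
\[
 B(\rho_\nu,\varrho)\cap\{\,||\xi|-1|\leq\theta^2\},
\]
varying on the scale $\min(\varrho,\theta^2)$, and summing to $1$ within a comparable distance of $S^*M$. Let $\tilde a_\nu$ be similar symbols with doubled supports, equal to $1$ near $\supp a_\nu$. With $A_\nu=\Op(a_\nu)$ and $\tilde A_\nu=\Op(\tilde a_\nu)$, we have up to negligible errors
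\begin{equation}\label{partition}
 u=\sum_\nu A_\nu u=\sum_\nu A_\nu^*u,\qquad A_\nu=\tilde A_\nu A_\nu .
\end{equation}

\section{Kernel Estimates}\label{KERNELS}

Fix one ball and write $(x(t),\xi(t))=\Phi_t(\rho_\nu)$. The two propositions call for different radii.

\subsection{Short Times}

For Proposition \ref{crossing} we fix a number $0<\epsilon\leq1/10$, specified in Lemma \ref{counting}, and set
\begin{equation}\label{parameters}
 \tau=1/\lceil h^{-\epsilon}\rceil,\qquad L=h^{-\epsilon/10},\qquad D=L^{1/100},\qquad\varrho=Lh^{1/2}.
\end{equation}
We take $c$ so small that the factors $e^{CT}$ are at most $D$. The first lemma says that, as seen from one ball, a wave emitted by $\Sigma$ during a time $\tau$ occupies a thin set.

\begin{lemma}\label{thin}
Let $I=[t_I,t_I+\tau]\subset[0,T]$, and suppose that $x(I)$ lies in the coordinate patch, near $\supp b$. Let $f\in L^2(I\times\R^{n-2})$ have norm at most $1$, and put
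\[
 \psi=U(t_I)A_\nu\int_IU(-t)\beta\gamma^*f(t)\,dt .
\]
Use the coordinates $X=h^{-1/2}(x-x(t_I))$, and let $z(t)=-h^{-1/2}x''(t)$. Then $\psi$ is negligible outside the set where
\[
 |X|\lesssim DL\qquad\text{and}\qquad\dist(X'',z(I))\leq D^2/L .
\]
\end{lemma}

\begin{proof}
Let $s=t-t_I$. By (A), $U(t_I)A_\nu U(-t)\beta=U(-s)\Op(a_t)$ up to a negligible error. By the short time parametrix, this operator has kernel
\[
 (2\pi h)^{-n}\int e^{i(\varphi(s,x,\xi)-\langle y,\xi\rangle)/h}q(s,x,\xi)\,d\xi ,
\]
where $\varphi$ generates $\Phi_s$ and $\varphi(0,x,\xi)=\langle x,\xi\rangle$. The amplitude is supported where $|x-x(t_I)|+|\xi-\xi(t)|\lesssim D\varrho$, which gives the first condition, and it satisfies $|\partial_\xi^\alpha q|\lesssim(D/\varrho)^{|\alpha|}$.

We have $\partial_\xi\varphi(s,x(t_I),\xi(t))=x(t)$, and $\partial_\xi\varphi-x$ is $O(\tau)$ together with its derivatives in $(x,\xi)$. So on the support of $q$,
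\[
 \partial_\xi\varphi-y=(x-x(t_I))-(y-x(t))+O(\tau D\varrho),
\]
and $\tau D\varrho\ll h^{1/2}/L$. Since $\gamma^*f(t)$ is supported in $\{y''=0\}$, the last two components of the main term are $h^{1/2}(X''-z(t))$. Suppose their length is $w\geq h^{1/2}D^2/L$. Then each integration by parts in $\xi$ gains a factor
\[
 \frac{hD}{w\varrho}+\frac{h\tau}{w^2}\lesssim\frac1D .
\]
Since $D$ is a fixed power of $1/h$, the lemma follows.
\end{proof}

\subsection{Long Times}

For Proposition \ref{tangent} we take $\varrho=h^{1/20}$. Let $\cT$ be the set of $t\in[0,T]$ at which $\Phi_t(\rho_\nu)$ is within $e^{CT}\varrho$ of a unit vector tangent to $\Sigma$ over $\supp b$.

Trivialize $TM$ along the geodesic by parallel transport. Let $A(t,t')$ be the Jacobi tensor with $A=0$ and $\partial_tA=I$ at $t=t'$. For $t\in\cT$, let $P_t$ be the orthogonal projection onto the normal plane of $\Sigma$ at the point nearest to $x(t)$, transported to $x(t)$. Set
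\[
 \Theta(t,t')=\big|\det\big(P_tA(t,t')P_{t'}^*\big)\big|,
\]
which is a $2\times2$ determinant.

\begin{lemma}\label{dispersion}
If $t,t'\in\cT$, $|t-t'|\geq1$, and $\Theta(t,t')\geq e^{-CT}$, then
\[
 \big\|\gamma U(t)\tilde A_\nu\tilde A_\nu^*U(-t')\gamma^*\big\|_{L^2\to L^2}\lesssim h^{-1}\Theta(t,t')^{-1/2}.
\]
\end{lemma}

\begin{proof}
Write $s=t-t'$ and $A=A(t,t')$. By (A), the operator is $\gamma U(s)\Op(q)\gamma^*$, with $q$ supported within $e^{CT}\varrho$ of $\Phi_{t'}(\rho_\nu)$. Lift the geodesic to the universal cover, whose distance function is $\tilde d$. Only one branch of the parametrix for manifolds without conjugate points \cite{Berard,Bonthonneau} meets the support of $q$. So, up to a negligible error, $U(s)\Op(q)$ has the WKB kernel
\[
 h^{-n/2}|\det A|^{-1/2}e^{i\tilde d(x,y)^2/2hs}\,\tilde q(x,y).
\]
Here $\tilde q$ is supported within $e^{CT}\varrho$ of $(x(t),x(t'))$ and $|\partial^\alpha\tilde q|\lesssim h^{-|\alpha|/4}$. The derivatives of $\tilde d^2/2s$ are $O(e^{CT})$, and its mixed Hessian at $(x(t),x(t'))$ is $-A^{-1}$.

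Let $H$ be the block of $A^{-1}$ between the two tangent spaces of $\Sigma$. By Jacobi's identity for complementary minors,
\[
 |\det H|=\Theta(t,t')/|\det A| .
\]
Together with \eqref{Green} below, this gives $\|H^{\pm1}\|\leq e^{CT}$. Hence, on the support of $\tilde q$, the mixed Hessian of the phase restricted to $\Sigma\times\Sigma$ is $-H(I+o(1))$.

Let $S$ be the operator on $\Sigma$ with this phase and the amplitude $\tilde q$. Then $S^*S$ is $(2\pi h)^{n-2}|\det H|^{-1}$ times a pseudodifferential operator with symbol bounded in $S_{1/3}$. Thus $\|S\|\lesssim h^{(n-2)/2}|\det H|^{-1/2}$, and the lemma follows.
\end{proof}

\section{Jacobi Fields and Returning Geodesics}\label{GEOMETRY}

We recall two bounds of Green \cite{Green} (see also \cite{Eberlein}). On a closed manifold without conjugate points, a Jacobi tensor along a unit speed geodesic with $A(0)=0$ and $A'(0)=I$ satisfies $\|A'A^{-1}\|\leq C$ for $|t|\geq1$. Moreover,
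\begin{equation}\label{Green}
 \|A(t)^{\pm1}\|\leq e^{C|t|}\quad\text{for }|t|\geq1,\qquad\int_{|t|\geq1}(A^*A)^{-1}\,dt\leq CI .
\end{equation}

\subsection{Crossing Geodesics}

Let $\omega(J,K)=\langle J,K'\rangle-\langle J',K\rangle$ be the symplectic form on Jacobi fields. A Lagrangian family of Jacobi fields has at most $n$ focal points when there are no conjugate points. We need a quantitative form of this classical fact.

\begin{lemma}\label{focal}
Let $0\leq t_1<\dots<t_{n+1}\leq T$ with $t_{i+1}-t_i\geq1$. Let $J_i$ be Jacobi fields along a unit speed geodesic, with $J_i(t_i)=0$ and $|J_i'(t_i)|$ comparable to $1$. Then
\[
 \max_{i,j}|\omega(J_i,J_j)|\geq e^{-CT}.
\]
\end{lemma}

\begin{proof}
Let $A(t)=A(t,-1)$ and $K(t)=\int_0^t(A^*A)^{-1}$. Every Jacobi field has the form $A(t)(p+K(t)q)$ with $p,q\in\R^n$, and $(p,q)$ are symplectic coordinates. For $J_i$ we have $p_i=-K(t_i)q_i$ and $q_i=A(t_i)^*J_i'(t_i)$. Hence $|q_i|\geq e^{-CT}$, and
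\[
 \omega(J_i,J_j)=\big\langle(K(t_j)-K(t_i))q_i,q_j\big\rangle .
\]
There is a linear relation $\sum c_iq_i=0$ with $\max|c_i|=1$. Put $\sigma_k=\sum_{i\leq k}c_iq_i$, so that $\sum_{j>k}c_jq_j=-\sigma_k$. Writing $K(t_j)-K(t_i)$ as a telescoping sum gives
\[
 \sum_{i<j}c_ic_j\,\omega(J_i,J_j)=-\sum_{k=1}^n\big\langle(K(t_{k+1})-K(t_k))\sigma_k,\sigma_k\big\rangle .
\]
By \eqref{Green}, $K(t_{k+1})-K(t_k)\geq e^{-CT}I$. Since $\sigma_i-\sigma_{i-1}=c_iq_i$ and $\sigma_0=\sigma_{n+1}=0$, some $|\sigma_k|$ is at least $\frac12e^{-CT}$. The lemma follows.
\end{proof}

We return to the parameters \eqref{parameters} and divide $[0,T]$ into intervals of length $\tau$. When treating $\gamma_1$, we call a time $t$ \emph{active} if
\begin{equation}\label{active}
 \dist(x(t),\supp b\times\{0\})\leq CD\varrho\qquad\text{and}\qquad|\dot x''(t)|\geq\theta/2 .
\end{equation}
When treating $\gamma$ for $\Sigma$ of finite type, we require only the first condition. An interval of the subdivision is active if it contains an active time.

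\begin{lemma}\label{counting}
For a suitable $\epsilon$ depending only on $M$ and $\Sigma$, and for small $h$, each ball has at most $D$ active intervals.
\end{lemma}

\begin{proof}
For $\gamma_1$ take $\epsilon=1/10$. Cut $[0,T]$ into intervals of length about $h^{1/m}$. On any of these which contains an active time, $x''$ is within $O(h)$ in $C^1$ of a polynomial $p$ of degree $m$. The set where $|p|\leq2CD\varrho$ and $|\dot p|\geq\theta/4$ is a union of $O_m(1)$ intervals, on each of which a fixed component of $\dot p$ has modulus at least $\theta/8$. Each has length $O(D\varrho/\theta)\leq\tau$. So there are $O_m(Th^{-1/m})$ active intervals, which is at most $D$ if $m$ is large.

If $\Sigma$ has finite type, compactness gives an $m_0$ such that $\sum_{k\leq m_0}|\partial_t^kx''|\gtrsim1$ along every unit speed geodesic near $\supp b\times\{0\}$. On intervals of a small fixed length, one derivative of one component of $x''$ is therefore bounded below. By Rolle's theorem and the sublevel set estimate, the active times are covered by $O(T)$ intervals of length $O((D\varrho)^{1/m_0})$. It suffices to take $\epsilon=1/(10m_0)$.
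\end{proof}

\subsection{Tangent Geodesics}

\begin{lemma}\label{coloring}
In cases {\rm(1)} and {\rm(2)} of Theorem \ref{main 2}, the set $\cT$ is a union of boundedly many measurable sets $\cT'$ with the following properties. If $t,t'\in\cT'$ and $|t-t'|\geq1$, then $\Theta(t,t')\geq e^{-CT}$. Moreover,
\[
 \sup_{t'\in\cT'}\int_{t\in\cT',\ |t-t'|\geq1}\Theta(t,t')^{-1/2}\,dt\lesssim W(T).
\]
\end{lemma}

\begin{proof}
The normal planes are orthogonal to $\dot x$ up to $O(e^{CT}\varrho)$. Making them exactly orthogonal changes $\Theta$ by $O(e^{CT}\varrho)$, which is small compared with the lower bounds below.

If $n=3$, each plane is now $\dot x^\perp$, and $\Theta$ is the determinant of $A$ on $\dot x^\perp$. Take $\cT'=\cT$. By \eqref{Green}, $\Theta\geq e^{-CT}$ and
\[
 \int_{|t-t'|\geq1}\Theta^{-1}\,dt\leq\int_{|t-t'|\geq1}\operatorname{tr}(A^*A)^{-1}\,dt\lesssim1 .
\]
The Cauchy--Schwarz inequality gives the claim with $W=\sqrt T$. By Rauch comparison, $\Theta\geq|t-t'|^2$ in nonpositive curvature, and $\Theta$ grows exponentially in negative curvature. These give $W=\log T$ and $W=1$.

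If $M$ is locally symmetric with nonpositive curvature, the curvature operator along the geodesic is parallel. In a suitable parallel orthonormal frame of $\dot x^\perp$, the tensor $A$ is diagonal with entries
\[
 f_i=\sinh(\alpha_i(t-t'))/\alpha_i,\qquad\alpha_i\geq0,
\]
read as $t-t'$ when $\alpha_i=0$. Let $p_{ij}(t)$ be the Pl\"ucker coordinates of the oriented normal plane, so that $\sum_{i<j}p_{ij}^2=1$. By the Cauchy--Binet formula,
\[
 \Theta(t,t')=\Big|\sum_{i<j}p_{ij}(t)p_{ij}(t')f_if_j\Big| .
\]
Sort the times by the signs of all the $p_{ij}$ and by an index at which $|p_{ij}|$ is largest. Within one class no term is negative, so $\Theta\gtrsim\min f_if_j\geq|t-t'|^2$. In negative curvature the $\alpha_i$ are bounded below and the growth is exponential.
\end{proof}

\section{Completing the Proofs of Theorems \ref{main 1} and \ref{main 2}}\label{CONCLUSION}

Theorem \ref{main 2} has been reduced to Propositions \ref{crossing} and \ref{tangent}. Theorem \ref{main 1} follows from it because $\cN(\lambda)=o(\lambda\log\lambda)$ when $n=3$, as we show in the appendix. We omit negligible errors below.

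\begin{proof}[Proof of Proposition \ref{crossing}]
We write the proof for $\gamma_1$. The finite type case is the same. Let $f\in L^2([0,T]\times\R^{n-2})$ have norm $1$, and for an interval $I$ put
\[
 \Psi_I=\int_IU(-t)\beta\gamma_1^*f(t)\,dt,\qquad\Psi_k=\Psi_{[k,k+1]},\qquad\Psi=\Psi_{[0,T]}.
\]
By duality, \eqref{partition}, and (B), it suffices to show $\sum_\nu\|A_\nu\Psi\|^2\lesssim\cN$. The dual of \eqref{local} gives
\[
 \sum_k\|\Psi_k\|^2+\sum_I\|\Psi_I\|^2\lesssim\cN,
\]
where $I$ runs over the intervals of length $\tau$. By (B) again, it is enough to prove for each $\nu$ that
\begin{equation}\label{one ball}
 \|A_\nu\Psi\|^2\lesssim\sum_k\|A_\nu\Psi_k\|^2+\sum_I\|A_\nu\Psi_I\|^2 .
\end{equation}

Fix $\nu$. On $\Phi_t(\supp a_\nu)\cap\{x''=0\}$ we have $1-|\xi'|^2=|\dot x''(t)|^2+O(D\varrho)$, and $D\varrho\ll\theta^2$. By (A) and (C), $A_\nu\Psi_I$ is therefore negligible unless $I$ is active.

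\medskip
\noindent\emph{Step 1: Sheets.}
Let $I$ be active. On $I$, replace the plane curve $z$ of Lemma \ref{thin} by a Taylor polynomial which approximates it within $1/L$. Its degree depends only on $\epsilon$. A polynomial plane curve has boundedly many singular points, and its tangent direction has bounded total variation. Its intersection with a disc of radius $2$ consists of boundedly many arcs of bounded total length. These bounds depend only on the degree.

Cut the curve into $O(D^4)$ arcs, on each of which the tangent direction varies by at most $D^{-4}$. (A constant curve counts as one arc, with any normal.) Call the product of such an arc with $\R^{n-2}$ a \emph{sheet}. By Lemma \ref{counting}, the active intervals give $O(D^5)$ sheets $\Sigma_i$ in all. Each has a time $t_i=t_I$ and a unit vector $n_i\in\{0\}\times\R^2$ which is normal to it at some point. We have
\begin{equation}\label{chord}
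 |\langle n_i,X-Y\rangle|\leq2D^{-4}|X-Y|\qquad\text{for }X,Y\in\Sigma_i .
\end{equation}

In canonical coordinates, write the points near $\rho_\nu$ as $\rho_\nu+h^{1/2}v$ with $v\in V=T_{\rho_\nu}T^*M$. At time $t_i$ use the rescaled coordinates $X$ and $\Xi=h^{-1/2}(\xi-\xi(t_i))$. For $|v|\lesssim L$, the flow sends $v$ to
\[
 d\Phi_{t_i}v+O(h^{1/2}DL^2),\qquad\text{where }\|d\Phi_{t_i}^{\pm1}\|\leq D .
\]
Let $\ell_iv$ be the $X$ component of $d\Phi_{t_i}v$, and put
\[
 Z_i(r)=\{v\in V:\dist(\ell_iv,\Sigma_i)\leq r\},\qquad v_i=d\Phi_{t_i}^{-1}(0,n_i).
\]
Then $v_i$ is a Jacobi field which vanishes at $t_i$, and $\langle n_j,\ell_jv_i\rangle=\pm\omega(v_i,v_j)$. Call the sheets $i$ and $j$ \emph{transverse} if $|\omega(v_i,v_j)|\geq1/D$.

Suppose $i$ and $j$ are transverse, $|n'-n_i|\leq D^{-4}$, and $v'=d\Phi_{t_i}^{-1}(0,n')$. We claim that for all $v\in V$,
\begin{equation}\label{line}
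 \operatorname{diam}\{s\in\R:v+sv'\in Z_j(r)\}\lesssim Dr .
\end{equation}
Indeed, $|\langle n_j,\ell_jv'\rangle|\geq D^{-1}-D^{-2}$ and $|\ell_jv'|\leq2D^2$. If two points of the set differ by $s$, then \eqref{chord} gives
\[
 |s|/2D\leq2r+2D^{-4}(2D^2|s|+2r),
\]
and \eqref{line} follows.

\medskip
\noindent\emph{Step 2: Cutoffs with bounded overlap.}
Define
\[
 G_i=Z_i(2)\setminus\bigcup_{j\text{ transverse to }i}Z_j(D^5),\qquad G^k=\bigcup_{t_i\in[k,k+1)}G_i .
\]
Choose $b_k$ equal to $1$ on the $D^3$-neighborhood of $G^k$, supported in its $2D^3$-neighborhood, and varying on the scale $D^3$ in $v$. Multiply it by a cutoff to $|v|\lesssim L$ which equals $1$ near $\supp\tilde a_\nu$. The result is bounded in some $S_\delta$ with $\delta<1/2$. Let $B_k$ be its quantization.

No point lies in more than $2n$ of the supports. Otherwise we could select $n+1$ values of $k$ of the same parity, and hence $n+1$ sheets with $1$-separated times whose sets $G_i$ come within $2D^3$ of one point. By Lemma \ref{focal}, two of these sheets, $i$ and $j$, are transverse. But $G_i$ contains a point within $4D^3$ of $Z_j(2)$. That point belongs to $Z_j(2+4D^4)\subset Z_j(D^5)$, contrary to the definition of $G_i$. Therefore (B) gives
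\begin{equation}\label{good part}
 \Big\|\sum_kB_kA_\nu\Psi_k\Big\|^2\lesssim\sum_k\|A_\nu\Psi_k\|^2 .
\end{equation}

\medskip
\noindent\emph{Step 3: The discarded part is small.}
We claim that if $I\subset[k,k+1]$ is active, then
\begin{equation}\label{bad part}
 \|(1-B_k)A_\nu\Psi_I\|^2\lesssim D^{13}L^{-1/2}\|A_\nu\Psi_I\|^2 .
\end{equation}
Let $\psi=U(t_I)A_\nu\Psi_I$, viewed as a function of $X$. Since $\gamma_1^*$ is $\gamma^*$ composed with a bounded operator, Lemma \ref{thin} applies. So we may assume $\psi$ is supported within $2D^2/L$ of the sheets of $I$.

By (A), $Q=U(t_I)(1-B_k)\tilde A_\nu U(-t_I)$ is pseudodifferential, and its symbol has bounded derivatives in $(X,\Xi)$. The left side of \eqref{bad part} is $\|Q\psi\|^2$. Let $\Omega$ be the $D$-neighborhood of the support of the symbol in these coordinates, and let $\Omega_X$ be its slice over $X$. Every point of $d\Phi_{t_I}^{-1}\Omega$ is within $2D^2$ of the set of points at distance at least $D^3$ from $G^k$. Hence
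\begin{equation}\label{Omega}
 d\Phi_{t_I}^{-1}\Omega\cap G^k=\emptyset .
\end{equation}

Fix $\kappa\in C_0^\infty$ supported in the unit ball with $\|\kappa\|=1$, and let $\psi_X=\kappa(\cdot-X)\psi$. Expand $\psi$ in the wave packets $e^{i\langle\cdot,\Xi\rangle}\kappa(\cdot-X)$. By integration by parts, the packets with $(X,\Xi)\notin\Omega$ contribute negligibly to $Q\psi$. Thus
\begin{equation}\label{packets}
 \|Q\psi\|^2\lesssim\int\!\!\int_{\Omega_X}|\widehat{\psi_X}(\Xi)|^2\,d\Xi\,dX .
\end{equation}

Fix $X$, and consider the part of the polynomial curve within distance $2$ of $X''$. Cut it into $O(L^{1/2})$ arcs, each contained in one sheet, of length at most $L^{-1/2}$, and turning by at most $L^{-1/2}$. Each arc lies within $O(1/L)$ of a line. Accordingly,
\[
 \psi_X=\sum_pg_p ,
\]
where the $O(L^{1/2})$ functions $g_p$ have disjoint supports. Each $g_p$ is supported in a slab of thickness $O(D^2/L)$. The unit normal $n'$ of the slab is within $D^{-4}$ of $n_i$, where $\Sigma_i$ is a sheet of $I$ with $\dist(X,\Sigma_i)\leq2$.

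If $\Xi\in\Omega_X$, then $d\Phi_{t_I}^{-1}(X,\Xi)$ lies in $Z_i(2)$. By \eqref{Omega} it is not in $G_i$, so it lies in $Z_j(D^5)$ for some $j$ transverse to $i$. There are $O(D^5)$ sheets. By \eqref{line}, $\Omega_X$ therefore meets every line parallel to $n'$ in a set of length $O(D^{11})$. On such a line, the support condition and the Cauchy--Schwarz inequality give
\[
 \sup_s|\hat g_p(\Xi+sn')|^2\lesssim\frac{D^2}L\int|\hat g_p(\Xi+sn')|^2\,ds .
\]
It follows that $\int_{\Omega_X}|\hat g_p|^2\lesssim D^{13}L^{-1}\|g_p\|^2$. Summing over $p$ by the Cauchy--Schwarz inequality,
\[
 \int_{\Omega_X}|\widehat{\psi_X}|^2\lesssim L^{1/2}\cdot D^{13}L^{-1}\|\psi_X\|^2 .
\]
We integrate in $X$ and use \eqref{packets} to obtain \eqref{bad part}.

\medskip
To finish, recall that there are at most $D$ active intervals and that $L^{1/2}=D^{50}$. By \eqref{bad part},
\[
 \Big\|\sum_k(1-B_k)A_\nu\Psi_k\Big\|^2\lesssim D^{-36}\sum_I\|A_\nu\Psi_I\|^2 .
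\]
Together with \eqref{good part}, this proves \eqref{one ball}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{tangent}]
Now $\varrho=h^{1/20}$. If $||\xi|-1|\leq\theta^2$ and $|1-|\xi'|^2|\lesssim\theta^2$ over $\Sigma$, then $|\xi''|\lesssim\theta$. By (A) and (C), $\gamma_0U(t)A_\nu u$ is therefore microlocalized to the set of $(x',\xi')$ for which $(x',0,\xi',0)$ is within $O(\theta)$ of $\Phi_t(\supp a_\nu)$. Since $e^{CT}\theta\ll\varrho$, these sets have bounded overlap for each fixed $t$. Moreover, this function is negligible unless $t$ belongs to the set $\cT=\cT_\nu$ of Section \ref{KERNELS}. By (B) and \eqref{partition},
\[
 \int_0^T\|\gamma_0U(t)u\|^2\,dt\lesssim\sum_\nu\int_{\cT_\nu}\|\gamma U(t)\tilde A_\nu A_\nu u\|^2\,dt .
\]
Since $\sum\|A_\nu u\|^2\lesssim\|u\|^2$, it suffices by duality to show that
\[
 \Big\|\int_{\cT'}\tilde A_\nu^*U(-t)\gamma^*f(t)\,dt\Big\|^2\lesssim\big(\cN+\lambda W(T)\big)\|f\|^2
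\]
for each set $\cT'$ of Lemma \ref{coloring}. Split the integral over the unit intervals $[k,k+1]$ and expand the square. The terms with $|k-k'|\leq1$ contribute $O(\cN\|f\|^2)$ by \eqref{local}. By Lemma \ref{dispersion}, the others contribute at most a constant times
\[
 \lambda\iint_{t,t'\in\cT',\ |t-t'|\geq1}\Theta(t,t')^{-1/2}\|f(t)\|\,\|f(t')\|\,dt\,dt' .
\]
The kernel is symmetric, so Lemma \ref{coloring} and Schur's test bound this by a constant times $\lambda W(T)\|f\|^2$.
\end{proof}

\section{Appendix}

We record the local estimate used for Theorem \ref{main 1}, for which we claim no novelty. The kernel formula is from \cite{CS}, and the link with oscillatory singular integrals is from \cite{WZ1} (see also \cite{WZ2}). We use the following theorem of Ricci and Stein \cite{RS}. If $P$ is a real polynomial in two variables, the operator with kernel $\mathrm{p.v.}\,e^{iP(s,s')}/(s-s')$ is bounded on $L^2(\R)$, with a bound depending only on the degree of $P$.

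\begin{lemma}
For a smooth compact curve in any closed three-manifold, $\cN(\lambda)=o(\lambda\log\lambda)$.
\end{lemma}

\begin{proof}
We may assume the curve is short and parametrized by arc length. Let $\eta\geq0$ be an even Schwartz function with $\eta\geq1$ on $[-1,1]$ and with $\hat\eta$ of small support. It suffices to show that the kernel of $\eta(\lambda-\sqrt{-\Delta_g})$, restricted to the curve, defines an operator of norm $o(\lambda\log\lambda)$.

By the Hadamard parametrix, this kernel at distance $d$ is $c_\eta\lambda\sin(\lambda d)/d+O(\lambda)$. On the curve, $d=|s-s'|q(s,s')$, where $q$ is smooth and $q(s,s)=1$. So we must show that the kernel
\[
 \frac{\sin\big(\lambda(s-s')q(s,s')\big)}{s-s'}
\]
has operator norm $o(\log\lambda)$.

Fix $m$ and cut the curve into intervals of length $\lambda^{-1/m}$. By Schur's test, the pairs of intervals which are neither equal nor adjacent contribute at most $C+Cm^{-1}\log\lambda$. On each remaining pair, replace $q$ by its Taylor polynomial of degree $m$. This changes the kernel by $O_m(1)$, and the new kernel has norm $O_m(1)$ by the theorem of Ricci and Stein. These pairs have bounded overlap. The total is at most $C_m+Cm^{-1}\log\lambda$, and $m$ is arbitrary.
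\end{proof}

\end{document}
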